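\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\n}{\noindent}
\newcommand{\Proof}{\noindent{\bf Proof. \ }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\cTor}{\mathcal{T}or}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[Compact complex spaces that lie in no manifold]
{Compact complex spaces that lie in no complex manifold}
\author{Claude}
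\date{Autonomous unpublished manuscript}
\maketitle

We show that a compact complex space need not be a subspace of a complex
manifold, even if it is normal and K\"ahler and has only isolated quotient
singularities. We begin with the problem and with what is known about it.

All complex spaces in this paper are reduced, and all manifolds are finite
dimensional. Call a complex space \emph{embeddable} if it is biholomorphic to
a closed analytic subspace of a complex manifold. The manifold is not required
to be compact, algebraic, or K\"ahler. By definition, every complex space is
locally embeddable. The global question was posed by E.~L.~Stout in the 1995
problem list in several complex variables \cite[Problem~11.1.1]{list}:

\begin{quote}
Is every compact reduced analytic space biholomorphically equivalent to a
subvariety of a complex manifold? If so, can the manifold be chosen to be
compact?
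\end{quote}

Projective varieties are embeddable, and hence so are all compact curves. In
algebraic geometry there are classical examples of complete varieties, even of
normal surfaces, that lie in no smooth \emph{scheme} (see \cite{hor} and
\cite[Aside~46]{kol}). The obstruction is that a smooth scheme has many Cartier
divisors and these varieties have too few. A complex manifold may have no
divisors at all, so this obstruction does not apply to Stout's problem. In
fact, all these surfaces are embeddable (see Theorem~D). We know of no earlier
answer to the problem.

The \emph{Kummer variety} of a complex torus $T$ of dimension $n\geq 2$ is the
quotient
\[ \Km(T)=T/\{\pm 1\}. \]
It is a compact normal complex space with $2^{2n}$ singular points, each
isomorphic to the singularity $\C^n/\{\pm1\}$. It is K\"ahler \cite{var} and
simply connected \cite{arm}. We call $T$ \emph{very general} if for $0<k<n$ the
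group $H^{2k}(T;\Q)$ contains no nonzero class of type $(k,k)$. Such tori are
dense among all tori of dimension $n$ (see Appendix~A). Our main result answers
Stout's problem in the negative.

\medskip
\n{\bf Theorem A.} {\em Let $T$ be a very general complex torus of dimension
$n\geq 3$. Then every holomorphic map from $\Km(T)$ to a complex manifold is
constant. In particular, $\Km(T)$ is not embeddable. If $n\geq 4$, then every
holomorphic map from $\Km(T)$ to a complex space that is locally a complete
intersection is constant as well.}
\medskip

Thus every projective Kummer variety of dimension at least three has
arbitrarily small, locally trivial deformations that lie in no complex
manifold. The same method gives a non-embeddable space that has only one
singular point and is homeomorphic to a torus (Example~\ref{pinch}).

The obstruction comes from the tangent bundle of the ambient manifold. To state
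it, consider the following condition on a compact connected K\"ahler manifold
$Y$ of dimension $n\geq 3$.
\begin{equation}\tag{$*$}\label{star}
\begin{minipage}{0.83\textwidth}
For every class $\Delta\in H^4(Y;\Q)$ of type $(2,2)$ there is a K\"ahler class
$\omega$ on $Y$ such that $\Delta\cdot\omega^{n-2}\leq 0$.
\end{minipage}
\end{equation}
A very general torus of dimension $n\geq3$ satisfies \eqref{star}, because the
only such class is $\Delta=0$.

\medskip
\n{\bf Theorem B.} {\em Let $T$ be a complex torus of dimension $n\geq 3$
satisfying \eqref{star}, and let $f:T\ra M$ be a holomorphic map to a complex
manifold.
\begin{enumerate}
\item[(i)] The set of points at which $df$ has less than its maximal rank is
either empty or a hypersurface.
\item[(ii)] If $T$ contains no hypersurface, then there is a subtorus $S$ such
that $f$ is the composition of the projection $T\ra T/S$ with an immersion
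$T/S\ra M$.
\item[(iii)] If $T$ contains no hypersurface and $G$ is a finite group of
biholomorphic maps of $T$, then $T/G$ is embeddable if and only if $G$ acts
freely.
\end{enumerate}}
\medskip

The sheaf theory behind Theorem~B goes back to C.~Voisin \cite{voi}. She used
the theorem of S.~Bando and Y.-T.~Siu \cite{bs} to find coherent sheaves on tori
that have no locally free resolution. For very general tori,
Propositions~\ref{free} and~\ref{purity} below are contained in her work and in
that of M.~Verbitsky \cite{ver}. We follow their argument, and observe that it
needs only \eqref{star} if the K\"ahler class is allowed to depend on the
sheaf. The step that settles the embedding problem is to apply it to the
differential of a holomorphic map.

In dimension three, condition \eqref{star} has a geometric meaning, and the
genericity assumption can be replaced by an explicit one. Recall that a torus
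is \emph{simple} if it has no subtori except $0$ and itself.

\medskip
\n{\bf Theorem C.} {\em Let $T$ be a complex torus of dimension three. If $T$
contains no compact curve, then $\Km(T)$ is not embeddable. If $T$ is simple,
then the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $T$ is an abelian variety.
\item[(b)] $\Km(T)$ is embeddable.
\item[(c)] $\Km(T)$ has a nonconstant holomorphic map to a complex manifold.
\end{enumerate}}
\medskip

The last result goes in the opposite direction. An algebraic variety has the
\emph{resolution property} if every coherent sheaf on it is a quotient of a
vector bundle. Using the description of such varieties by B.~Totaro \cite{tot}
and P.~Gross \cite{gro-tens}, we prove the following. Varieties are allowed to
be reducible.

\medskip
\n{\bf Theorem D.} {\em Every complete complex algebraic variety with the
resolution property is embeddable. In particular, every complete algebraic
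surface is embeddable.}
\medskip

Stout's second question presupposes a positive answer to the first. We do not
decide whether every compact \emph{embeddable} space lies in a compact
manifold. Nor do we treat non-algebraic surfaces in general, or algebraic
varieties beyond those of Theorem~D.

Section~1 shows that under \eqref{star} all reflexive sheaves are locally free.
Section~2 deals with degeneracy loci and contains the proof of Theorem~B. Kummer
varieties are studied in Section~3, where we prove Theorem~C and the first part
of Theorem~A. The second part is proved in Section~4, and Theorem~D in
Section~5. Appendix~A recalls why very general tori exist.

\section{Reflexive sheaves}

In this section $Y$ is a compact connected K\"ahler manifold of dimension
$n\geq 3$. We prove that if $Y$ satisfies \eqref{star}, then every reflexive
coherent sheaf on $Y$ is locally free.

We use four standard facts about coherent sheaves on a complex manifold (see
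\cite[Chapter~V]{kob}).
\begin{enumerate}
\item[(R1)] If $Q$ is torsion free, then $Q^{**}$ is reflexive, the map
$Q\ra Q^{**}$ is injective, and its cokernel is supported in codimension at
least two.
\item[(R2)] A reflexive sheaf is locally free outside an analytic set of
codimension at least three. A reflexive sheaf of rank one is locally free.
\item[(R3)] If $E$ is reflexive and $E/F$ is torsion free, then $F$ is
reflexive.
\item[(R4)] If the support of $R$ has codimension at least $c$, then
$\cExt^i(R,\cO_Y)=0$ for $i<c$.
\end{enumerate}

Let $E$ be a reflexive sheaf of rank $r$, and let $U$ be the open set on which
it is locally free. By (R2), the restriction $H^k(Y;\Q)\ra H^k(U;\Q)$ is
bijective for $k\leq 4$. The \emph{discriminant}
\[ \Delta(E)=2r\,c_2(E)-(r-1)\,c_1(E)^2\in H^4(Y;\Q) \]
is therefore determined by the vector bundle $E|_U$.

This class is of type $(2,2)$. Indeed, by resolution of singularities there is
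a modification $\mu:Y'\ra Y$, biholomorphic over $U$, such that $Y'$ is a
compact K\"ahler manifold and the quotient $E'$ of $\mu^*E$ by its torsion is
locally free. The class $\mu_*\Delta(E')$ is of type $(2,2)$. It agrees with
$\Delta(E)$ on $U$, and hence on $Y$.

Let $\omega$ be a K\"ahler class. The sheaf $E$ is \emph{$\omega$-stable} if
\[ \frac{c_1(F)\cdot\omega^{n-1}}{\operatorname{rank}F}
<\frac{c_1(E)\cdot\omega^{n-1}}{r} \]
for every coherent subsheaf $F$ with $0<\operatorname{rank}F<r$. The analytic
input of the paper is the following result
\cite[Theorem~3 and Corollary~3]{bs}.

\begin{Th}[Bando--Siu]\label{BS}
Let $E$ be an $\omega$-stable reflexive sheaf on $Y$. Then
$\Delta(E)\cdot\omega^{n-2}\geq 0$. If equality holds, then $E$ is locally free
and projectively flat.
\end{Th}

To pass from stable sheaves to all reflexive sheaves we need a lemma on
extensions.

\begin{Le}\label{ext}
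Suppose that $Y$ satisfies \eqref{star}. Let
\[ 0\lra F\lra E\lra Q\lra 0 \]
be an exact sequence of coherent sheaves in which $E$ is reflexive and $Q$ is
torsion free. If $F$ and $Q^{**}$ are locally free, then so are $Q$ and $E$.
\end{Le}

\Proof The class of an irreducible analytic subset $Z\subset Y$ of codimension
two is rational and of type $(2,2)$, and $[Z]\cdot\omega^{n-2}>0$ for every
K\"ahler class $\omega$. By \eqref{star} there is no such subset. It follows
from (R1) that $R=Q^{**}/Q$ is supported in codimension at least three.

Since $Q^{**}$ and $F$ are locally free, (R4) gives
\[ \cExt^1(Q,F)\cong\cExt^2(R,F)=0. \]
Thus the sequence splits locally. So $Q$ is locally a direct summand of a
reflexive sheaf, and is reflexive. Hence $Q=Q^{**}$ is locally free, and then so
is $E$. \qed

\begin{Prop}\label{free}
If $Y$ satisfies \eqref{star}, then every reflexive coherent sheaf on $Y$ is
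locally free.
\end{Prop}

\Proof We use induction on the rank $r$ of the reflexive sheaf $E$. The case
$r\leq 1$ follows from (R2).

Suppose that $E$ has a coherent subsheaf $F_0$ of rank strictly between $0$ and
$r$. Let $F$ be its saturation, that is, the preimage in $E$ of the torsion
subsheaf of $E/F_0$. Then $Q=E/F$ is torsion free, and $F$ and $Q^{**}$ are
reflexive of rank less than $r$. They are locally free by induction, and
Lemma~\ref{ext} applies.

If there is no such subsheaf, then $E$ is $\omega$-stable for \emph{every}
K\"ahler class $\omega$. By \eqref{star} we can choose $\omega$ with
$\Delta(E)\cdot\omega^{n-2}\leq 0$. By Theorem~\ref{BS} this number is zero and
$E$ is locally free. \qed

\section{Degeneracy loci and holomorphic maps of tori}

In this section we show that under \eqref{star} a homomorphism of vector
bundles can drop rank only in codimension one, and we deduce Theorem~B. By a
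hypersurface we mean a nonempty closed analytic subset of pure codimension one.

\begin{Prop}\label{purity}
Let $Y$ be a compact connected K\"ahler manifold of dimension at least three
satisfying \eqref{star}, and let $\varphi:E\ra E'$ be a homomorphism of
holomorphic vector bundles on $Y$. Then the set of points at which $\varphi$
has less than its maximal rank is either empty or a hypersurface.
\end{Prop}

\Proof Let $N$ and $I$ be the kernel and the image of $\varphi$, regarded as a
map of sheaves, and let $I'$ be the saturation of $I$ in $E'$. In the exact
sequences
\begin{gather*}
0\lra N\lra E\lra I\lra 0,\\
0\lra I'\lra E'\lra E'/I'\lra 0
\end{gather*}
the quotients are torsion free. By (R1), (R3), and Proposition~\ref{free}, the
sheaves $N$, $I'$, $I^{**}$, and $(E'/I')^{**}$ are locally free.
Lemma~\ref{ext} now shows that $I$ and $E'/I'$ are locally free.

Thus $\varphi$ is a composition of homomorphisms of vector bundles
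\[ E\lra I\overset{\psi}{\lra} I'\lra E'. \]
The first is surjective on every fiber and the last is injective on every
fiber. The bundles $I$ and $I'$ have the same rank, and $\psi$ is generically
invertible. So $\varphi$ drops rank exactly on the zero set of $\det\psi$, which
is a nonzero holomorphic section of a line bundle. \qed

\medskip
\n{\bf Proof of Theorem B.} Write $T=V/\Lambda$, where $V$ is a complex vector
space and $\Lambda$ is a lattice. The differential of $f$ is a homomorphism of
holomorphic vector bundles on $T$,
\[ df: V\otimes\cO_T\lra f^*\Theta_M, \]
where $\Theta_M$ is the holomorphic tangent bundle of $M$. Part (i) is
Proposition~\ref{purity} for this homomorphism.

Suppose now that $T$ contains no hypersurface. Then $df$ has constant rank, and
$x\mapsto\ker df_x$ is a holomorphic map from $T$ to a Grassmannian of subspaces
of $V$. Every holomorphic map from $T$ to a projective space is constant.
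Otherwise, a hyperplane passing through one point of the image and missing
another would pull back to a hypersurface. Hence $\ker df_x$ is a fixed complex
subspace $V_0$ of $V$, and $f$ is invariant under translations by $V_0$.

By the constant rank theorem, the connected component $S$ of $f^{-1}(f(0))$
containing $0$ is a compact complex submanifold of dimension $\dim V_0$. The
group $V_0$ acts on $S$ by translations with open orbits. Since $S$ is
connected, it is a single orbit. Thus $S$ is the image of $V_0$ in $T$, and it
is a subtorus. The map $f$ descends to $T/S$, where its differential is
injective at every point. This proves (ii).

If $G$ acts freely, then $T/G$ is itself a manifold. Conversely, suppose that
$T/G$ is a subspace of a manifold $M$, and let $f$ be the composition
$T\ra T/G\ra M$. The fibers of $f$ are finite, so $f$ is an immersion by (ii).
If $g\in G$ fixes a point $x$, then $f\circ g=f$ gives
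\[ df_x\circ dg_x=df_x. \]
Hence $dg_x$ is the identity. A biholomorphic map of a torus is affine, so $g$
is a translation with a fixed point, that is, the identity. This proves (iii).
\qed

\section{Kummer varieties}

In this section we apply Theorem~B to the quotient map $q:T\ra\Km(T)$. If $h$ is
a holomorphic function near $q(0)$, then $h\circ q$ is even, and therefore
\begin{equation}\label{even}
d(h\circ q)_0=0.
\end{equation}
The same holds at every point of order two. At all other points $q$ is locally
biholomorphic.

\medskip
\n{\bf Proof of the first part of Theorem A.} An irreducible analytic subset of
codimension $k$ in a compact K\"ahler manifold defines a nonzero rational class
of type $(k,k)$. Hence every proper closed analytic subset of a very general
torus $T$ is finite. In particular, $T$ is simple and contains no hypersurface.
Since $n\geq 3$, it satisfies \eqref{star}.

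Let $f:\Km(T)\ra M$ be a holomorphic map to a complex manifold. By
Theorem~B(ii), the map $f\circ q$ is either constant or an immersion. By
\eqref{even} its differential vanishes at $0$. So it is constant, and so is $f$.
\qed

\begin{Exa}\label{pinch}
Let $n\geq 3$, and let $\nu:\C^n\ra\C^N$ be the map whose components are all the
monomials of degrees two and three. It is proper, so its image is an analytic
set. We have $\nu^{-1}(0)=\{0\}$, and where $z_i\neq 0$ the coordinates are
recovered from $\nu(z)$ by the formula $z_j=z_i^2z_j/z_i^2$. Thus $\nu$ is a
homeomorphism onto its image and is an embedding away from the origin. Its
differential at the origin is zero.

Take a very general torus $T$ of dimension $n$, and replace a coordinate ball
$B$ centered at $0\in T$ by $\nu(B)$. The result is a compact complex space $X$
with one singular point, together with a holomorphic homeomorphism $T\ra X$
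whose differential vanishes at $0$. The preceding proof shows that every
holomorphic map from $X$ to a complex manifold is constant.
\end{Exa}

We turn to tori of dimension three.

\begin{Le}\label{three}
If a complex torus $T$ of dimension three does not satisfy \eqref{star}, then it
has a nonzero subtorus that is an abelian variety. Consequently, $T$ satisfies
\eqref{star} if and only if it contains no compact curve.
\end{Le}

\Proof Write $T=V/\Lambda$. We regard $V$ as a real vector space with a complex
structure $J$, and identify cohomology classes with translation invariant
forms. Let $\Delta$ be a rational class of type $(2,2)$ with
$\Delta\cdot\omega>0$ for all K\"ahler classes $\omega$. Its Poincar\'e dual is a
nonzero bivector
\[ \delta\in H_2(T;\Q)=\textstyle\bigwedge^2(\Lambda\otimes\Q)
\subset\bigwedge^2V, \]
characterized by $\langle\delta,\eta\rangle=\Delta\cdot\eta$ for all invariant
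2-forms $\eta$.

The bivector $\delta$ vanishes on forms of types $(2,0)$ and $(0,2)$. For every
complex linear form $\xi$ on $V$, the form $i\,\xi\wedge\bar\xi$ is a limit of
K\"ahler forms. So the Hermitian form
$\xi\mapsto\langle\delta,i\,\xi\wedge\bar\xi\rangle$ is positive semidefinite.
Diagonalizing it, we get
\[ \delta=v_1\wedge Jv_1+\cdots+v_m\wedge Jv_m, \]
where $m\geq 1$ and $v_1,\ldots,v_m$ are linearly independent over $\C$.

The complex span $V'$ of these vectors is the image of the contraction map
$V^*\ra V$ defined by $\delta$. It is therefore a rational subspace, and defines
a subtorus $T'$. On $V'$ the bivector $\delta$ is nondegenerate, and its inverse
is a rational 2-form. In the complex coordinates $x_k+iy_k$ given by the basis
$v_1,\ldots,v_m$, this form is $\sum dx_k\wedge dy_k$ up to sign. Thus $T'$ has a
rational K\"ahler class, and is an abelian variety.

A nonzero abelian variety contains a curve. Conversely, the class of a curve in
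$T$ violates \eqref{star}. \qed

\medskip
\n{\bf Proof of Theorem C.} Suppose that $T$ contains no compact curve, and that
$\Km(T)$ is a subspace of a manifold $M$. By \eqref{even}, the differential of
the composition $T\ra\Km(T)\ra M$ is zero at the $64$ points with $2x=0$. It has
rank three at all other points. Since $T$ satisfies \eqref{star} by
Lemma~\ref{three}, this contradicts Theorem~B(i).

Now let $T$ be simple. The quotient of a projective variety by a finite group is
projective, so (a) implies (b). Clearly (b) implies (c).

Suppose that (a) fails. By Lemma~\ref{three}, $T$ satisfies \eqref{star}. We
claim that $T$ contains no hypersurface. If $D$ were one, then the average of
the current of integration over $D$ under translations would be a nonzero,
semipositive, invariant $(1,1)$-form with integral periods. Its null space is a
rational complex subspace of $V$, different from $V$. It is zero because $T$ is
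simple. So the form is K\"ahler and $T$ is an abelian variety, a contradiction.

Hence Theorem~B(ii) applies. For every holomorphic map $f$ from $\Km(T)$ to a
manifold, $f\circ q$ is constant or an immersion, and \eqref{even} excludes the
second case. So (c) fails. \qed

\section{Maps to local complete intersections}

In this section we prove the second part of Theorem~A. A singular target has no
tangent bundle. We show that the pull-back of its sheaf of differentials is
nevertheless locally free.

\begin{Prop}\label{lci}
Let $T$ be a very general torus of dimension $n\geq 4$, let $Z$ be a complex
space that is locally a complete intersection, and let $f:T\ra Z$ be
holomorphic. Then $f^*\Omega^1_Z$ is locally free.
\end{Prop}

\Proof Locally, $Z$ is a subspace of codimension $c$ in an open subset of $\C^N$,
and its ideal is generated by $c$ functions. Their Jacobian matrix gives an
exact sequence
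\[ 0\lra\cO_Z^{\,c}\lra\cO_Z^{\,N}\lra\Omega^1_Z\lra 0. \]
The first map is injective because $Z$ is reduced and the matrix has rank $c$ at
the smooth points of $Z$.

Consider the following two sheaves, both defined on all of $T$:
\[ F=f^*\Omega^1_Z,\qquad
L=\cTor_1^{f^{-1}\cO_Z}\bigl(f^{-1}\Omega^1_Z,\cO_T\bigr). \]
Locally on $T$ they fit into an exact sequence
\[ 0\lra L\lra\cO_T^{\,c}\lra\cO_T^{\,N}\lra F\lra 0. \]
Thus $L$ is coherent, and it is reflexive by (R3). By Proposition~\ref{free} it
is locally free. So every stalk $F_x$ has projective dimension at most two. By
the Auslander--Buchsbaum formula its depth is at least $n-2\geq 2$. That is,
\begin{equation}\label{depth}
\Hom(\C,F_x)=\Ext^1(\C,F_x)=0,
\end{equation}
where $\C$ is the residue field of $\cO_{T,x}$.

The sheaf $F$ is locally free outside a proper analytic subset of $T$, and such
a subset is finite. Hence the kernel and the cokernel $R$ of the map
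$F\ra F^{**}$ have stalks of finite length. The first equality in \eqref{depth}
shows that the kernel is zero. The exact sequence
\[ 0=\Hom(\C,F^{**}_x)\lra\Hom(\C,R_x)\lra\Ext^1(\C,F_x)=0 \]
then shows that $R=0$. Thus $F$ is reflexive, and it is locally free by
Proposition~\ref{free}. \qed

\medskip
\n{\bf Proof of the second part of Theorem A.} Let $g:\Km(T)\ra Z$ be a
holomorphic map to a local complete intersection, and put $f=g\circ q$. By
Proposition~\ref{lci}, the natural map
\[ f^*\Omega^1_Z\lra\Omega^1_T \]
is a homomorphism of vector bundles. Since $T$ contains no hypersurface, it has
constant rank by Proposition~\ref{purity}. By \eqref{even} its rank at $0$ is
zero. Therefore $d(h\circ f)=0$ for every local holomorphic function $h$ on $Z$.
So $f$ is constant, and so is $g$. \qed

\section{Varieties with the resolution property}

In this section we prove Theorem~D. We write the variety as a quotient of a
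subset of a representation of $G=\GL_r(\C)$. The quotient of an invariant
neighborhood of this subset need not be Hausdorff. We avoid the difficulty by
choosing a real slice, as in the usual construction of the complex structure on
a K\"ahler quotient. The moment map is replaced here by a function built from a
partition of unity.

\begin{Prop}\label{slice}
Let $X$ be a compact complex space and let $W\ra X$ be a holomorphic principal
$G$-bundle. Suppose that $W$ is equivariantly biholomorphic to a locally closed
analytic subspace of a finite dimensional holomorphic representation $V$ of
$G$. Then $X$ is embeddable.
\end{Prop}

\Proof We let $G$ act on the left and regard $W$ as a subset of $V$. Let $K$ be
the unitary group $U(r)$. Let $H$ be the real vector space of Hermitian
$r\times r$ matrices, on which $G$ acts by $g\cdot a=gag^*$. The Lie algebra of
$G$ is the direct sum of $H$ and the Lie algebra of $K$.

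A local holomorphic section $s$ of $W\ra X$ defines, over its domain, an
equivariant map $g\,s(x)\mapsto gg^*$ to the positive definite matrices. Patching
these maps with a smooth partition of unity on $X$, we get a $G$-equivariant map
\[ h:W\lra H \]
with positive definite values. It is locally the restriction of a smooth map on
$V$. The set $P=h^{-1}(1)$ is a principal $K$-bundle over $X$. So $P$ is compact,
and the map $G\times_KP\ra W$ is a homeomorphism.

The set $W$ is closed in the invariant open set
$U=V\setminus(\overline W\setminus W)$. Extending $h$ to $U$ by a partition of
unity and averaging over $K$, we get a smooth $K$-equivariant extension
$\tilde h:U\ra H$. For $z\in P$ and $\xi\in H$ we have
\[ d\tilde h_z(\xi z)=\frac{d}{dt}\Big|_{t=0}h(e^{t\xi}z)
=\frac{d}{dt}\Big|_{t=0}e^{2t\xi}=2\xi. \]
Let $U'$ be the set of points $z\in U$ that have trivial stabilizer in $K$ and
for which the map $\xi\mapsto d\tilde h_z(\xi z)$ is an automorphism of $H$. This
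set is $K$-invariant and contains $P$. It is open, since the free locus of a
smooth action of a compact Lie group is open. Put
\[ Z=U'\cap\tilde h^{-1}(1). \]
Then $Z$ is a real submanifold of $V$ containing $P$, the group $K$ acts freely
on it, and
\begin{equation}\label{transv}
V=T_zZ\oplus Hz\qquad\text{for every }z\in Z.
\end{equation}

The quotient $M=Z/K$ is a Hausdorff smooth manifold, and $Q=G\times_KZ$ is a
smooth principal $G$-bundle over $M$. By \eqref{transv}, the equivariant map
\[ \Phi:Q\lra V,\qquad [g,z]\longmapsto gz \]
is a local diffeomorphism. Give $Q$ the complex structure for which $\Phi$ is
locally biholomorphic. The action of $G$ on $Q$ is then holomorphic, free, and
proper. Hence $M=Q/G$ is a complex manifold, and $Q\ra M$ is a holomorphic
principal bundle.

The inclusion $P\subset Z$ induces a continuous equivariant injection
\[ \iota:W=G\times_KP\lra Q. \]
Its composition with $\Phi$ is the inclusion of $W$ in $V$. So $\iota$ is
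holomorphic and is locally an embedding. It induces an injective holomorphic map
$j:X\ra M$. In compatible local trivializations of the two principal bundles,
$\iota$ is the product of $j$ with the identity of $G$. Thus $j$ is locally an
embedding. Since $X$ is compact and $M$ is Hausdorff, $j$ is a closed embedding.
\qed

\medskip
\n{\bf Proof of Theorem D.} We use the following theorem, proved by Totaro
\cite{tot} in the normal case and by Gross \cite[Theorem~1.1]{gro-tens} in
general. A quasi-compact, quasi-separated scheme has the resolution property if
and only if it is the base of a principal $\GL_r$-bundle, for some $r$, whose
total space is quasi-affine.

Let $W\ra X$ be such a bundle over the complete variety $X$. Since $W$ is
quasi-affine and of finite type, finitely many regular functions embed it as a
locally closed subvariety of an affine space. They lie in a finite dimensional
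$G$-invariant subspace $A$ of $\Gamma(W,\cO_W)$. The evaluation map $W\ra A^*$ is
equivariant. It is a locally closed embedding, because its composition with a
linear map is one. By Proposition~\ref{slice}, $X$ is embeddable.

Finally, every proper scheme of dimension two over a field has the resolution
property \cite{gro-surf}. This gives the second statement. \qed

\section*{Appendix A\\Very general tori}

For completeness we recall the standard proof that very general tori exist and
are dense.

Fix a lattice $\Lambda$ of rank $2n$ and an orientation of $V=\Lambda\otimes\R$.
The complex structures on $V$ that induce this orientation form the connected
real analytic manifold
\[ \cJ=\GL^+_{2n}(\R)/\GL_n(\C). \]
Each $J\in\cJ$ makes $V/\Lambda$ a complex torus $T_J$, and every torus of
dimension $n$ is isomorphic to one of these.

Let $0<k<n$, and let $c$ be a nonzero element of
\[ H^{2k}(V/\Lambda;\Q)=\textstyle\bigwedge^{2k}(\Lambda\otimes\Q)^*. \]
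The Lie algebra $\mathfrak{sl}(V)$ acts on $\bigwedge^{2k}V^*$ by derivations, and
it contains $\cJ$. The class $c$ is of type $(k,k)$ on $T_J$ if and only if
$J\cdot c=0$. This equation defines a closed real analytic subset $\cJ_c$ of
$\cJ$.

The linear span of $\cJ$ is invariant under conjugation by $\GL^+(V)$. It is
therefore a nonzero ideal of the simple Lie algebra $\mathfrak{sl}(V)$, and so it
is all of $\mathfrak{sl}(V)$. Since $0<2k<2n$, no nonzero element of
$\bigwedge^{2k}V^*$ is annihilated by $\mathfrak{sl}(V)$. Thus $\cJ_c\neq\cJ$, and
$\cJ_c$ is nowhere dense. There are only countably many classes $c$. By Baire's
theorem the complement of the union of the sets $\cJ_c$ is dense, and this
complement is the set of those $J$ for which $T_J$ is very general.

\end{document}
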